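\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\QA}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\calO}{\mathcal{O}}

\title{A short proof of Zhang's theorem on fibrewise Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
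We give a short proof of D.~Zhang's theorem on the existence of fibrewise Anosov flows over quasi-geodesic Anosov flows. The hyperbolic splitting comes from one length estimate in the upper half-space and a comparison of volumes, without the Morse lemma or boundary maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi^t$ be a $C^1$ flow on a closed Riemannian manifold, with nowhere vanishing generator $X$. The flow is called \emph{Anosov} when the tangent bundle is a sum $E^s\oplus\R X\oplus E^u$ of invariant subbundles and, for some $C,\lambda>0$,
$$\|D\varphi^t|_{E^s}\|\leq Ce^{-\lambda t}\quad\text{and}\quad \|D\varphi^{-t}|_{E^u}\|\leq Ce^{-\lambda t}\qquad\text{for all } t\geq 0.$$

Few constructions of such flows are available above dimension three. Besides suspensions and geodesic flows, the classical list includes the examples of Tomter \cite{tomter}, which live on torus bundles over the unit tangent bundles of certain arithmetic surfaces. Barthelm\'e--Bonatti--Gogolev--Rodriguez Hertz \cite{BBGRH} studied flows of this kind over a general base, under the name of \emph{fibrewise Anosov flows} (Definition \ref{def: fibrewise}). Candidates are easy to write down.

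\begin{construction}\label{construction}
Let $Y\to B=\Gamma\backslash Y$ be a regular covering of a closed manifold. An Anosov flow $\varphi^t$ on $B$ lifts to a flow $\tilde\varphi^t$ on $Y$ which commutes with $\Gamma$. Given $\rho:\Gamma\to\SL(d,\Z)$, let $\Gamma$ act diagonally on $Y\times\T^d$. Then $\tilde\Phi^t(p,y)=(\tilde\varphi^t(p),y)$ descends to a flow $\Phi^t$ on the torus bundle $N=\Gamma\backslash(Y\times\T^d)$ over $B$.
\end{construction}

The problem is to make $\Phi^t$ hyperbolic along the tori. D.~Zhang achieved this with arithmetic Kleinian groups. We state the result together with the dimensions that the construction provides.

\begin{theorem}[\cite{zhang}, Theorem 1.2]\label{theorem: main}
Let $M=\Gamma\backslash\hyp^3$ be a closed hyperbolic $3$-manifold. Suppose that
\begin{enumerate}
\item $\Gamma$ is derived from a quaternion division algebra over a number field with one complex place and no real place;
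\item $\Gamma$ acts on a closed manifold $F$, and $\varphi^t$ is an Anosov flow on the flat bundle $M'=\Gamma\backslash(\hyp^3\times F)$;
\item $\varphi^t$ is uniformly quasi-geodesic with respect to the metric on $\hyp^3$.
\end{enumerate}
Then for every $n\geq1$ there is a fibrewise Anosov flow over $\varphi^t$ on a $\T^{8n}$-bundle over $M'$. It is an Anosov flow, and its stable and unstable dimensions each exceed those of $\varphi^t$ by $4n$.
\end{theorem}

Fenley--Mann--Potrie \cite{FMP} disproved the Verjovsky conjecture with Anosov flows on flat circle bundles over hyperbolic $3$-manifolds. Taking these as bases, Zhang deduces from Theorem \ref{theorem: main} that non-algebraic Anosov flows exist in every dimension $4+8n$ \cite[Corollary 1.3]{zhang}.

The purpose of this note is to simplify the proof of Theorem \ref{theorem: main}. The bundle, the flow and the fibre metric are those of \cite{zhang}; what changes is the proof of hyperbolicity. In \cite[Section 4.1]{zhang}, the Morse lemma assigns to each orbit two endpoints at infinity, which vary continuously with the orbit. Transverse boundary maps into a Grassmannian turn the endpoints into subbundles, and contraction is proved by comparing the orbit with a geodesic through Busemann functions.

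A second route, outlined in \cite[Remark 4.5]{zhang}, is to invoke the domination criterion of Bochi--Gourmelon \cite{BG}, whose proof uses the Oseledets theorem. For $2\times2$ matrices the criterion goes back to Yoccoz \cite{yoccoz}, and elementary proofs were given by Z.~Zhang \cite{zzhang} and Damanik--Fillman--Lukic--Yessen \cite{DFLY}. These proofs show that the most contracted directions converge, separate the forward and backward limits by passing to a nearly optimal growth rate, and then derive the contraction.

We obtain the exponential estimate first, for every vector. In suitable upper half-space coordinates, the norm of a given vector is the inverse square root of the height. A path that stays low has small Euclidean length, and it follows that every vector grows at a uniform exponential rate in the future or in the past (Lemma \ref{lemma: growth}). Since volume is preserved, some vector must always take the second option, and that vector is stable (Proposition \ref{prop: splitting}). The stable and unstable lines are thus defined by the very inequalities we have to prove, and their invariance, transversality and continuity can be read off from the definition. We need no comparison geodesic, no endpoints at infinity and no estimate of angles.

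Both steps have antecedents. The alternative between growth in the future and growth in the past is familiar from the theory of cocycles without bounded orbits, due to Sacker--Sell \cite{SS}, Selgrade \cite{selgrade} and Ma\~n\'e \cite{mane}. It is combined with preservation of volume in the proof of \cite[Theorem 1.2, (c)$\Rightarrow$(a)]{DFLY}. Bounding the duration of an excursion is the idea behind the classical proof of the Morse lemma, where one leaves a tube around a geodesic rather than a horoball. Our contribution is the direct passage from the quasi-geodesic inequality to the growth alternative, and from there to the splitting.

Section \ref{section: preliminaries} fixes the definitions, Section \ref{section: tomter} gives the action on the torus, and Section \ref{section: proof} proves Theorem \ref{theorem: main}.

\section{Preliminaries}\label{section: preliminaries}

\subsection{Anosov flows and quasi-geodesics}

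\begin{definition}\label{def: fibrewise}
Let $N\to B$ be a fibre bundle of closed manifolds. A $C^1$ flow $\Phi^t$ on $N$ which covers an Anosov flow on $B$ is \emph{fibrewise Anosov} if the tangent bundle along the fibres has a continuous invariant splitting $V^s\oplus V^u$ such that, for some $C,\lambda>0$,
$$\|D\Phi^t|_{V^s}\|\leq Ce^{-\lambda t}\quad\text{and}\quad \|D\Phi^{-t}|_{V^u}\|\leq Ce^{-\lambda t}\qquad\text{for all } t\geq 0.$$
\end{definition}

In the setting of Theorem \ref{theorem: main}, put $Y=\hyp^3\times F$ and give $Y$ a Riemannian metric lifted from $M'$. Let $\pi:Y\to\hyp^3$ be the projection, and let $d$ denote hyperbolic distance.

\begin{definition}
The flow $\varphi^t$ is \emph{uniformly quasi-geodesic with respect to the metric on $\hyp^3$} if there is $k\geq1$ such that the endpoints $p,q$ of any orbit segment of $\tilde\varphi^t$ of length $\ell$ satisfy $\ell/k-k\leq d(\pi(p),\pi(q))\leq k\ell+k$.
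\end{definition}

By compactness of $M'$, the speed of the flow is bounded away from zero and the speed of its projection to $M$ is bounded above. Hence, after enlarging $k$, every projected orbit $x_t=\pi(\tilde\varphi^t(p))$ satisfies
\begin{equation}\label{eq: qg}
\frac{|t-s|}{k}-k\leq d(x_s,x_t)\leq k|t-s|\qquad\text{for all } s,t\in\R.
\end{equation}

\subsection{The upper half-space}

We use the model $\hyp^3=\{(z,h):z\in\C,\ h>0\}$, whose length element is the Euclidean one divided by the \emph{height} $h$. In particular, $\log h$ is $1$-Lipschitz. The group $\SL(2,\C)$ acts by isometries extending the M\"obius transformations, and the stabilizer of $o=(0,1)$ is $\SU(2)$. The Euclidean distance between points $x,x'$ of heights $h,h'$ is
\begin{equation}\label{eq: distance}
|x-x'|=2\sqrt{hh'}\,\sinh\frac{d(x,x')}{2}.
\end{equation}
This is the usual formula $\cosh d(x,x')=1+|x-x'|^2/(2hh')$. See \cite[Chapters 3 and 4]{beardon} for these facts.

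\section{Tomter's construction}\label{section: tomter}

The action on the torus is left multiplication on a quaternion algebra modulo an order. The idea is Tomter's \cite{tomter}, and the Kleinian case is in \cite[Section 3]{zhang}. We need only the following statement, which we prove for completeness.

\begin{claim}\label{claim: lattice}
Under assumption (1) of Theorem \ref{theorem: main}, the group $\Gamma$ lifts to $\SL(2,\C)$, and the diagonal action of the lift on $(\C^2)^{2n}\cong\R^{8n}$ preserves a lattice.
\end{claim}

We first spell out the assumption; see \cite[Chapter 8]{MR}. The number field is an imaginary quadratic field $K\subset\C$, so $K\otimes_\Q\R=\C$. The quaternion algebra $\QA$ therefore sits inside
\begin{equation}\label{eq: algebra}
\QA\otimes_\Q\R=\QA\otimes_K\C\cong\M_2(\C).
\end{equation}
To say that $\Gamma<\PSL(2,\C)$ is \emph{derived from} $\QA$ means that, for a suitable choice of this isomorphism, $\Gamma$ lies in the image of the group $\calO^1=\calO\cap\SL(2,\C)$ for some order $\calO$ of $\QA$. An order is in particular a subring with $1$ which is the $\Z$-span of a $\Q$-basis of $\QA$.

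\begin{proof}[Proof of Claim \ref{claim: lattice}]
Let $\hat\Gamma$ be the preimage of $\Gamma$ in $\SL(2,\C)$. It lies in $\calO^1$, because $-1\in\calO^1$. The lift is given by a standard argument (see \cite{culler}). The oriented frame bundle of $M$ is $\hat\Gamma\backslash\SL(2,\C)$, and its fundamental group is $\hat\Gamma$. Closed orientable $3$-manifolds are parallelizable \cite{stiefel}, so this bundle has a section, which splits $\hat\Gamma\to\Gamma$.

By \eqref{eq: algebra}, $\calO$ is a lattice in $\M_2(\C)$. Being a ring, it is preserved by left multiplication by $\calO^1$. Left multiplication acts on each of the two columns of a matrix separately, so $\calO^n\subset\M_2(\C)^n=(\C^2)^{2n}$ is the required lattice.
\end{proof}

From now on we regard $\Gamma$ as a subgroup of $\SL(2,\C)$, and write $\rho:\Gamma\to\SL(8n,\Z)$ for its action on $\T^{8n}=(\C^2)^{2n}/\calO^n$.

\section{Fibrewise Anosov flows over quasi-geodesic flows}\label{section: proof}

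\subsection{Proof of Theorem \ref{theorem: main}}

We work with a single copy of $\C^2$ and a single orbit until the last step.

\subsubsection{The norms}

For $x=go\in\hyp^3$, with $g\in\SL(2,\C)$, define a Hermitian norm on $\C^2$ by
$$|v|_x=|g^{-1}v|.$$
This does not depend on the choice of $g$, since $\SU(2)$ preserves the standard norm $|\cdot|$. For $x=(z,h)$ we can take $g=h^{-1/2}\left(\begin{smallmatrix}h&z\\0&1\end{smallmatrix}\right)$. So the norms depend smoothly on $x$, and
\begin{equation}\label{eq: norms}
|gv|_{gx}=|v|_x\quad\text{for all } g\in\SL(2,\C),\qquad\qquad |e_1|_{(z,h)}=h^{-1/2},
\end{equation}
where $e_1$ is the first basis vector. The unit ball of $|\cdot|_{go}$ is the image under $g$ of the standard one. Hence all the unit balls have the same Euclidean volume.

\subsubsection{The stable and unstable lines}

Fix $k\geq1$. Put $\lambda=1/(4k)$, choose $T>0$ so large that
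\begin{equation}\label{eq: T}
2\sinh\Big(\frac{\tau}{2k}-\frac k2\Big)\geq k\tau e^{\lambda\tau}\qquad\text{for all }\tau\geq T,
\end{equation}
and put $C=e^{kT}$. These constants depend only on $k$.

Let $(x_t)_{t\in\R}$ be a path in $\hyp^3$ satisfying \eqref{eq: qg}, and abbreviate $|v|_{x_t}$ to $|v|_t$. For $r\in\R$, we say that $v\in\C^2$
\begin{align*}
&\text{\emph{grows forwards from $r$}} &&\text{if }\ |v|_r\leq Ce^{-\lambda t}|v|_{r+t}\ \text{ for all } t\geq0,\\
&\text{\emph{grows backwards from $r$}} &&\text{if }\ |v|_r\leq Ce^{-\lambda t}|v|_{r-t}\ \text{ for all } t\geq0.
\end{align*}
Note that \eqref{eq: qg} is unaffected by shifting time, reversing time, or moving the path by an isometry.

\begin{lemma}\label{lemma: growth}
For every $r\in\R$, every $v\in\C^2$ grows forwards or backwards from $r$.
\end{lemma}

\begin{proof}
We may assume that $r=0$ and $|v|_0=1$. Applying one element of $\SL(2,\C)$ to both the vector and the path, we may also assume that $v=e_1$. By \eqref{eq: norms}, $|v|_t=h_t^{-1/2}$, where $h_t$ is the height of $x_t$. Thus $h_0=1$, and $h_t\leq e^{k|t|}$ by \eqref{eq: qg}.

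Suppose that $t-s\geq T$ and that the height is at most $C$ throughout $[s,t]$. This piece of the path has hyperbolic length at most $k(t-s)$, hence Euclidean length at most $Ck(t-s)$. By \eqref{eq: distance}, \eqref{eq: qg} and \eqref{eq: T},
\begin{equation}\label{eq: key}
\sqrt{h_sh_t}\leq\frac{Ck(t-s)}{2\sinh\big(d(x_s,x_t)/2\big)}\leq Ce^{-\lambda(t-s)}.
\end{equation}

The path cannot reach height $C$ on both sides of time $0$. If it did, let $s<0<t$ be the times nearest to $0$ at which this happens. Then $|s|,t\geq T$, the height is at most $C$ on $[s,t]$, and \eqref{eq: key} gives $C<C$.

After reversing time if necessary, we therefore have $h_t<C$ for all $t\geq0$. Now \eqref{eq: key} with $s=0$ gives $\sqrt{h_t}\leq Ce^{-\lambda t}$ for $t\geq T$. The same holds for $0\leq t\leq T$, where $\sqrt{h_t}\leq\sqrt C=Ce^{-kT/2}\leq Ce^{-\lambda t}$. This says that $v$ grows forwards from $0$.
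\end{proof}

Define
$$L^s=\{v: v\text{ grows backwards from every } r\},\qquad L^u=\{v: v\text{ grows forwards from every } r\}.$$
Taking $r=t$ in the first case and $r=-t$ in the second, we have for all $t\geq0$
\begin{equation}\label{eq: contraction}
|v|_t\leq Ce^{-\lambda t}|v|_0\quad\text{if } v\in L^s,\qquad\quad |v|_{-t}\leq Ce^{-\lambda t}|v|_0\quad\text{if } v\in L^u.
\end{equation}

\begin{prop}\label{prop: splitting}
The sets $L^s$ and $L^u$ are complex lines, and $\C^2=L^s\oplus L^u$.
\end{prop}

\begin{proof}
Both sets are closed under multiplication by scalars. Suppose that $L^s=\{0\}$. Then the sphere $S=\{v:|v|_0=1\}$ is covered by the open sets
$$U_r=\{v: v\text{ does not grow backwards from } r\},$$
and hence by finitely many of them, $U_{r_1},\dots,U_{r_m}$. By Lemma \ref{lemma: growth}, every $v\in S$ grows forwards from some $r_i$. The $m$ norms $|\cdot|_{r_i}$ are bounded away from zero on $S$, so for large $t$ we have $|v|_t\geq2$ for all $v\in S$. This is impossible, since the unit balls of $|\cdot|_t$ and $|\cdot|_0$ have the same volume.

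So there is a nonzero $v^s\in L^s$ and, by reversing time, a nonzero $v^u\in L^u$. As $t\to+\infty$ we have $|v^s|_t\to0$ and $|v^u|_t\to\infty$. Hence $v^s,v^u$ form a basis, and $|v|_t\to\infty$ for every $v\notin\C v^s$. By \eqref{eq: contraction}, $L^s=\C v^s$. Symmetrically, $L^u=\C v^u$.
\end{proof}

\subsubsection{The flow on $N$}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Apply Construction \ref{construction} to $Y\to M'$ and the representation $\rho$ of Section \ref{section: tomter}. For each $p\in Y$, the path $x_t=\pi(\tilde\varphi^t(p))$ satisfies \eqref{eq: qg} with the same $k$. Proposition \ref{prop: splitting} gives $\C^2=L^s(p)\oplus L^u(p)$, with $C$ and $\lambda$ independent of $p$. From the definition of the lines and \eqref{eq: norms},
\begin{equation}\label{eq: invariance}
L^{s/u}(\tilde\varphi^t(p))=L^{s/u}(p),\qquad L^{s/u}(\gamma p)=\gamma L^{s/u}(p)\qquad (t\in\R,\ \gamma\in\Gamma).
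\end{equation}
The condition $v\in L^{s/u}(p)$ consists of non-strict inequalities between continuous functions of $(p,v)$. So the maps $L^{s/u}:Y\to\C P^1$ have closed graphs, and they are continuous because $\C P^1$ is compact.

The tangent space of $Y\times\T^{8n}$ at $(p,y)$ is $T_pY\oplus(\C^2)^{2n}$. Make the two summands orthogonal, use the lifted metric on the first, and on the second put
$$\|(v_1,\dots,v_{2n})\|^2=\sum_{j=1}^{2n}|v_j|_{\pi(p)}^2,\qquad V^s=L^s(p)^{2n},\qquad V^u=L^u(p)^{2n}.$$
By \eqref{eq: norms} and \eqref{eq: invariance}, the metric and the continuous splitting $TY\oplus V^s\oplus V^u$ are $\Gamma$-invariant, so they descend to $N$. The bundles $V^s$ and $V^u$ have real rank $4n$. Since $D\tilde\Phi^t=D\tilde\varphi^t\oplus\mathrm{id}$, they are flow invariant by \eqref{eq: invariance}, and \eqref{eq: contraction} gives the inequalities of Definition \ref{def: fibrewise}. Thus $\Phi^t$ is fibrewise Anosov.

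Finally, the summand $TY$ is flow invariant too, and carries the lift of the Anosov splitting $E^s\oplus\R X\oplus E^u$ of $\varphi^t$. So $\Phi^t$ is Anosov, with stable bundle $E^s\oplus V^s$ and unstable bundle $E^u\oplus V^u$.
\end{proof}

\subsection{Two remarks}

\begin{remark}
A fibrewise Anosov flow over $\varphi^t$ still exists if $\Gamma$ is only commensurable with the image of $\calO^1$. Lift $\Gamma$ to $\SL(2,\C)$ as before, and let $m$ be the index in $\Gamma$ of $\Gamma_0=\Gamma\cap\calO^1$. The group $\Gamma$ acts on the space of maps $f:\Gamma/\Gamma_0\to\M_2(\C)$ by $(\gamma f)(c)=\gamma f(\gamma^{-1}c)$. It preserves the lattice of those $f$ with $f(\delta\Gamma_0)\in\delta\calO$ for all $\delta\in\Gamma$. This is the diagonal action on $(\C^2)^{2m}$ composed with permutations of the factors. Such permutations preserve the metric and the bundles $V^{s/u}$ above, so the same proof applies, with fibre $\T^{8m}$.
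\end{remark}

\begin{remark}
Proposition \ref{prop: splitting} also reproves Yoccoz's criterion. Let $(A_j)_{j\in\Z}$ be a bounded sequence in $\SL(2,\C)$ with $\|A_{j+m-1}\cdots A_j\|\geq c\mu^m$ for all $j$ and all $m\geq1$, where $c>0$ and $\mu>1$. Define $B_j$ by $B_0=1$ and $B_{j+1}=A_jB_j$, and join the points $x_j=B_j^{-1}o$ by geodesic segments of constant speed. Since $d(o,go)=2\log\|g\|$, the resulting path satisfies \eqref{eq: qg} for some $k$. As $|v|_{x_j}=|B_jv|$, the lines $B_jL^s$ and $B_jL^u$ form a uniformly hyperbolic splitting for the sequence.
\end{remark}

\end{document}
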